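\documentclass[12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\begin{frontmatter}

\title{On the non-existence of exceptional $c$-(almost) perfect nonlinear
monomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartoli and Calderini proved that, if $p\nmid d(d-1)$ and $c$ avoids an
explicit finite set, then $x^d$ is neither exceptional PcN nor exceptional
APcN in characteristic $p$. We give a short and self-contained proof, based on
linear algebra and on counting the zeros and poles of a function. It needs no
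theory of permutation groups, no genus, and neither the Hasse-Weil bound nor
the Chebotarev density theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The resistance of an S-box to differential attacks is measured by its
differential uniformity. Motivated by the multiplicative differentials of
\cite{Borisov}, the authors of \cite{EFRST} proposed the following variant.

\begin{definition}[\cite{EFRST}]
Let $f:\ff{q}\to\ff{q}$ and $c\in\ff{q}\setminus\{1\}$. The
\emph{$c$-differential uniformity} of $f$ is
$$
{}_c\Delta_f=\max_{a,b\in\ff{q}}\,|\{x\in\ff{q} : f(x+a)-cf(x)=b\}|.
$$
The function $f$ is \emph{PcN} if ${}_c\Delta_f=1$, and \emph{APcN} if
${}_c\Delta_f\le 2$.
\end{definition}

A polynomial over $\ff{q}$ is \emph{exceptional} PcN (APcN) if it has the
property over $\ff{q^r}$ for infinitely many $r$. PcN monomials were
investigated in \cite{BT}. Afterwards, Bartoli and Calderini
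\cite[Theorem~4.4]{BC} showed that $x^d$ is not exceptional PcN or APcN when
$p\nmid d(d-1)$ and $c$ lies outside an explicit finite set. See \cite{BKM}
for related results on polynomials that are not monomials.

The proof in \cite{BC} studies $F(X)=(X+1)^d-cX^d$. The curve
$(F(X)-F(Y))/(X-Y)=0$ is shown to be smooth, hence absolutely irreducible. By
L\"uroth's theorem, the geometric Galois group of $F(X)-t$ is then primitive. A
decomposition group supplies a transposition, Jordan's theorem gives the
symmetric group, and the Chebotarev density theorem gives a totally split
fibre.

The shortest route we know in the literature goes through Morse polynomials, as
in the work of Aubry, Herbaut and Voloch \cite{AHV} on ordinary differential
uniformity. By a theorem going back to Hilbert, a Morse polynomial has
symmetric Galois group; see \cite{BSD}, \cite[Theorem~4.4.5]{Serre} and Geyer's
appendix to \cite{JR}. The usual proof shows that the inertia groups generate
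the Galois group, which rests on the Hurwitz genus formula, and that a
transitive group generated by transpositions is symmetric. One then concludes
with the Chebotarev theorem, and so with the Hasse-Weil bound.

In this paper we use none of these results. Two counts of zeros and poles
replace them.
\begin{itemize}
\item The difference of any two roots of $F(X)-t$ has a zero, and the
stabilizer of this zero swaps the two roots. This produces all transpositions
at once.
\item A single auxiliary function vanishes above almost all the fibres that do
not split, and it has too few poles for these to fill up $\ff{q^r}$.
\end{itemize}
The second count is an instance of Stepanov's method
\cite{Stepanov,Schmidt}. The use of $p$-th powers and of Galois twists of the
Frobenius map is due to Bombieri \cite{Bombieri}, who bounds each twist
separately by means of the Riemann-Roch theorem. Since we do not need an
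asymptotic formula, we can treat all nontrivial twists together, with a fixed
power of $p$ and an obvious supply of monomials.

Section~\ref{sec:pre} fixes the notation and states the only result on function
fields that the proof needs. The two counts are carried out in
Section~\ref{sec:split}, and the theorem of Bartoli and Calderini is deduced in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $q$ is a power of a prime $p$ and $K$ is the algebraic closure of
$\ff{q}$. Let $L$ be a function field of one variable over $K$. For a place $P$
of $L$ we write $v_P$ for the valuation at $P$, and $z(P)\in K$ for the value
of a function $z$ with $v_P(z)\ge 0$. The pole divisor of $z\neq0$ is denoted
by $(z)_\infty$.

\begin{theorem}[{\cite[Theorem~1.4.11]{Sti}}]\label{th:zp}
Counted with multiplicity, every $z\in L\setminus K$ has exactly $[L:K(z)]$
zeros and exactly $[L:K(z)]$ poles.
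\end{theorem}

Let $F\in\ff{q}[X]$ have degree $d\ge2$, with $p\nmid d$, and leading
coefficient $\alpha$. We say that $F$ is \emph{Morse} if $F(X)-b$ has at least
$d-1$ distinct roots in $K$ for every $b\in K$.

Let $t$ be transcendental over $K$, and let $x_1,\dots,x_d$ be the roots of
$F(X)-t$. They are distinct, since they are transcendental and $F'\ne0$. From
now on
$$
L=K(x_1,\dots,x_d),\qquad G=\mathrm{Gal}(L:K(t)),\qquad n=|G|=[L:K(t)],
$$
and we view $G$ as a subgroup of the symmetric group $\mathcal S_d$ on the
$x_i$. It acts on the places of $L$, with $(\sigma z)(\sigma P)=z(P)$.

Since $t=F(x_i)$, the functions $t$ and $x_i$ have the same poles, and
$v_P(t)=d\,v_P(x_i)$ at each pole $P$. At any other place $P$ we have
\begin{equation}\label{eq:fibre}
F(X)-t(P)=\alpha\prod_{i=1}^d\bigl(X-x_i(P)\bigr).
\end{equation}

\section{Totally split fibres of Morse polynomials}\label{sec:split}

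We begin with Hilbert's theorem. It is standard that a simple branch point
gives a transposition; the point of the proof below is to find a suitable place
for any prescribed pair of roots.

\begin{lemma}\label{lem:Sd}
If $F$ is Morse, then $G=\mathcal S_d$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. We show that $G$ contains the transposition of $x_i$ and $x_j$.

At a pole of $t$, all the $x_k$ have the same valuation $-\mu<0$. Consider
$$
F'(x_i)=\alpha\prod_{k\ne i}(x_i-x_k).
$$
The left-hand side has valuation $-(d-1)\mu$, because $p\nmid d$. Each of the
$d-1$ differences has valuation at least $-\mu$, and therefore exactly $-\mu$.
So $x_i-x_j$ has a pole at every pole of $t$. By Theorem~\ref{th:zp} it has a
zero $P$, which cannot be a pole of $t$.

Put $b=t(P)$ and $u=x_i(P)=x_j(P)$. By \eqref{eq:fibre}, $(X-u)^2$ divides
$F(X)-b$, so $P$ is a multiple zero of $t-b=F(x_i)-b$. By Theorem~\ref{th:zp},
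$t-b$ then has fewer than $n$ distinct zeros. As $G$ permutes them, some
$\sigma\ne1$ in $G$ fixes $P$, and thus $(\sigma x_k)(P)=x_k(P)$ for all $k$.
Since $F$ is Morse, $x_i(P)=x_j(P)$ is the only coincidence among the values
$x_k(P)$. Hence $\sigma$ is the required transposition.
\end{proof}

The next statement is a weak form of the Chebotarev theorem, which we prove
directly.

\begin{proposition}\label{prop:split}
Suppose that $G=\mathcal S_d$. Then, for every sufficiently large power $Q$ of
$q$, there is $b\in\ff{Q}$ such that $F(X)-b$ has $d$ distinct roots in
$\ff{Q}$.
\end{proposition}

\begin{proof}
{\bf (i) An auxiliary function.}
Choose a basis $w_1,\dots,w_n$ of $L$ over $K(t)$ made of monomials in
$x_1,\dots,x_d$, say of degree at most $e$, and fix a power $\rho$ of $p$ with
$\rho>ne$. Let $m_1,\dots,m_N$ be the products $t^jw_i$ with $0\le j<\rho-e$.
They are linearly independent over $K$, and
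$$
N=n(\rho-e)>(n-1)\rho,\qquad (m_k)_\infty\le(\rho-1)(t)_\infty .
$$
Let $L^\rho$ be the subfield of $\rho$-th powers of $L$. From
$[L^\rho:K(t^\rho)]=n$ and $[L:K(t^\rho)]=n\rho$ we get $[L:L^\rho]=\rho$.
Therefore the conditions
\begin{equation}\label{eq:system}
\sum_{k=1}^N a_k\,\sigma(m_k)=0\qquad\text{for all }\sigma\in G\setminus\{1\}
\end{equation}
amount to $(n-1)\rho<N$ homogeneous linear equations over $L^\rho$. Fix a
nonzero solution $a_1,\dots,a_N\in L^\rho$. None of these choices involves $Q$.
For a power $Q\ge\rho$ of $q$, define
$$
H=\sum_{k=1}^N a_k\,m_k^Q\ \in L^\rho .
$$

\noindent{\bf (ii) $H\ne0$ for large $Q$.}
Fix a place $R$. By Gaussian elimination on Laurent expansions at $R$, the
$K$-span of the $a_k$ has a basis $z_1,\dots,z_s$ with pairwise distinct
valuations at $R$. Take $Q$ so large that these valuations are distinct modulo
$Q$. As $K$ is perfect, we can write $a_k=\sum_l\lambda_{kl}^Qz_l$ with
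$\lambda_{kl}\in K$, and then
$$
H=\sum_{l=1}^s z_l\,y_l^Q,\qquad\text{where }y_l=\sum_{k=1}^N\lambda_{kl}m_k .
$$
For each $l$ some $\lambda_{kl}$ is nonzero, so $y_l\ne0$. The valuations
$v_R(z_l)+Qv_R(y_l)$ of the $s$ summands are pairwise distinct, and hence
$H\ne0$.

\smallskip
\noindent{\bf (iii) Zeros and poles of $H$.}
Let $E\subset K$ be the finite set of those $b$ for which $F(X)-b$ has a
multiple root, or some $a_k$ has a pole at a zero of $t-b$. Let $B$ be the set
of $b\in\ff{Q}\setminus E$ for which $F(X)-b$ has a root outside $\ff{Q}$.

Take $b\in B$ and a zero $P$ of $t-b$. By \eqref{eq:fibre}, the $x_i(P)$ are
the $d$ distinct roots of $F(X)-b$, and the $Q$-th power map permutes them
nontrivially. Since $G=\mathcal S_d$, there is $\sigma\in G\setminus\{1\}$ with
$x_i(P)^Q=(\sigma x_i)(P)$ for all $i$. Also $t(P)^Q=t(P)$, and so
$m_k(P)^Q=(\sigma m_k)(P)$ for all $k$. Now \eqref{eq:system} gives $H(P)=0$.
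As $H$ is a $\rho$-th power, $v_P(H)\ge\rho$.

Because the $x_i(P)$ are distinct, only the identity of $G$ fixes $P$, so $t-b$
has $n$ distinct zeros. Thus $H$ has at least $n\rho|B|$ zeros, counted with
multiplicity. On the other hand, it has at most $n(\rho-1)Q+C$ poles, where
$C$ is the total number of poles of the nonzero $a_k$. By Theorem~\ref{th:zp},
$$
|B|\le Q-\frac{Q}{\rho}+\frac{C}{n\rho}.
$$
Since $\rho$, $C$ and $E$ do not depend on $Q$, for large $Q$ there is an
element $b\in\ff{Q}$ outside $B\cup E$, and any such $b$ is as required.
\end{proof}

\section{Non-existence of exceptional APcN and PcN monomials}\label{sec:main}

In this section $d\ge3$ is an integer with $p\nmid d(d-1)$, and
$c\in\ff{q}\setminus\{0\}$. Let $\xi\in K$ be a primitive $(d-1)$-th root of
unity and let $c_0\in K$ satisfy $c_0^{d-1}=c$. The hypothesis of \cite{BC} is
\begin{equation}\label{eq:cond}
c_0(\xi^k-\xi^j)\ne1-\xi^i\qquad
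\text{for all }i,j,k\in\{0,\dots,d-2\},\ i\ne0 .
\end{equation}
It does not depend on the choice of $c_0$, and it holds whenever
$c_0\notin\ff{p}(\xi)$. It forces $c\ne1$, as one sees by taking $c_0=1$ and
$(i,j,k)=(1,1,0)$. So $F(X)=(X+1)^d-cX^d$ has degree $d$.

\begin{remark}
In the arXiv version of \cite{BC}, whose numbering we follow, the condition is
printed in Theorem~4.1 with a double negation; \eqref{eq:cond} is the form used
in the proofs there. The assumptions $d\ge3$ and $c\ne0$ are implicit in
\cite{BC} and cannot be omitted: $x^2$ is APcN for every $c\ne1$, and every
permutation is PcN for $c=0$.
\end{remark}

The following calculation appears in the proofs of
\cite[Theorem~4.1 and Lemma~4.3]{BC}. We give it in full.

\begin{lemma}\label{lem:morse}
If \eqref{eq:cond} holds, then $F(X)=(X+1)^d-cX^d$ is Morse.
\end{lemma}

\begin{proof}
Let $u$ be a multiple root of $F(X)-b$, so that $(u+1)^{d-1}=cu^{d-1}$. Then
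$u\ne0$ and, for some $k$,
$$
1/u=c_0\xi^k-1,\qquad b=cu^{d-1},\qquad (u+1)F''(u)=-d(d-1)cu^{d-2}\ne0 .
$$
In particular, $u$ is only a double root. Suppose that $v\ne u$ is another
multiple root, with $1/v=c_0\xi^j-1$. From $cv^{d-1}=b=cu^{d-1}$ we get
$1/u=\xi^i/v$ with $1\le i\le d-2$. This reads
$c_0(\xi^k-\xi^{i+j})=1-\xi^i$, which contradicts \eqref{eq:cond}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.4]{BC}}]\label{th:main}
Let $d\ge3$ with $p\nmid d(d-1)$, and let $c\in\ff{q}\setminus\{0\}$ satisfy
\eqref{eq:cond}. Then $x^d$ has $c$-differential uniformity $d$ over $\ff{q^r}$
for all sufficiently large $r$. In particular, it is neither exceptional PcN
nor exceptional APcN.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:morse} and~\ref{lem:Sd} and Proposition~\ref{prop:split},
for every large $r$ there is $b\in\ff{q^r}$ such that $(x+1)^d-cx^d=b$ has $d$
solutions in $\ff{q^r}$. No equation $(x+a)^d-cx^d=b$ has more, since $c\ne1$.
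\end{proof}

\begin{remark}
A reader who prefers to quote the Hasse-Weil bound can skip
Proposition~\ref{prop:split}. By Lemma~\ref{lem:Sd}, the field
$M=\ff{Q}(x_1,\dots,x_d)$ has the same degree $d!$ over $\ff{Q}(t)$ as $L$ has
over $K(t)$, so its constant field is $\ff{Q}$. Hence $M$ has at least
$Q+1-2g\sqrt Q$ rational places \cite[Theorem~5.2.3]{Sti}, where $g$ is the
genus of $L$. At most $d\cdot d!$ of them lie above $\infty$ or above a
critical value of $F$. At any other one, the $x_i$ take $d$ distinct values in
$\ff{Q}$ with the same image under $F$. This recovers a threshold that depends
only on $g$ and $d$, as in \cite{BC}, namely $Q+1-2g\sqrt Q>d\cdot d!$.
\end{remark}

We end with a question that the argument leaves open.

\begin{open}
Some condition on $c$ is necessary. For $p=3$, $d=5$ and $c=-1$ we have
$F(X+1)=2(X^5+X^3+2X)$, which is twice a Dickson polynomial, and $x^5$ is PcN
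over $\ff{3^r}$ for all odd $r$. Without \eqref{eq:cond}, the proof of
Lemma~\ref{lem:Sd} still shows that any two roots are exchanged by an
involution of $G$, provided that $c\ne0,1$. Can this be used to determine all
exceptional PcN and APcN monomials with $p\nmid d(d-1)$?
\end{open}

\end{document}
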